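\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ab}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HI}{\boldsymbol{H}}
\newcommand{\kI}{\boldsymbol{k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\wh}{\widehat}

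\title[Equivariant PSDOs on Homogeneous Vector Bundles]{Complete Symbols on the Tempered Dual for Pseudodifferential Operators on Homogeneous Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G/K$ be a noncompact symmetric space of any rank. We determine the Fourier transforms of the $G$-equivariant Hörmander pseudodifferential operators between two homogeneous vector bundles whose kernels decay rapidly off the diagonal. This extends a theorem of Hans from the trivial line bundle to all homogeneous bundles. In rank one, symbol estimates and intertwining relations describe the image. In higher rank further conditions appear, namely asymptotic forms of the Arthur--Campoli relations and of Casselman's embeddings. We also extend the Fourier isomorphism theorem of DeBello and Higson to higher rank.
\end{abstract}

\maketitle

\section{Introduction}

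A translation-invariant operator on $\R^n$ is a \emph{pseudodifferential operator (PSDO)} of order $r$ exactly when it is a Fourier multiplier by a function $m$ with
\[
|\partial^\gamma m(\xi)|\le C_\gamma\,(1+|\xi|)^{r-|\gamma|}.
\]
On a homogeneous space one would like a similar criterion, with the representation theory of the group in the role of the Fourier transform. For compact groups such a theory is developed in \cite{RT}. This paper concerns a symmetric space $G/K$ of noncompact type.

Two recent results are the starting point. DeBello and Higson \cite[Theorem 6.5.2]{DH} treat homogeneous vector bundles when $G$ has \emph{real rank one}. They compute the Fourier transform of the \emph{norm closure} of the equivariant classical PSDOs of order zero. Hans \cite{Hans} allows any rank and any order, and obtains a complete symbol, but for the \emph{trivial line bundle}. The theorem there identifies the equivariant PSDOs whose kernels are Harish-Chandra Schwartz functions off the diagonal with the Weyl-invariant symbols on $\ab^*$. The case of vector bundles is explicitly left open in \cite{Hans}.

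We settle that case, for all bundles, ranks and orders. Let $V_1,V_2$ be finite-dimensional unitary representations of $K$. The Fourier transform of an equivariant operator between the associated bundles is a family $m=(m_{P,\sigma})$ of matrix-valued functions. It has one member, defined on $\ab_P^*$, for each cuspidal parabolic subgroup $P=M_PA_PN_P$ and each discrete series representation $\sigma$ of $M_P$. The members belonging to the minimal parabolic subgroup form a single function $m_0:\ab^*\to\Hom_M(V_1,V_2)$. The precise form of the following result is given in Definition \ref{def-symbol} and Theorem \ref{thm-main}.

\begin{theorem*}
The Fourier transform is a bijection from the equivariant Hörmander PSDOs of order $r$ whose kernels are Harish-Chandra Schwartz functions off the diagonal onto the families $m$ with the following properties.
\begin{enumerate}
\item Each $m_{P,\sigma}$ is a symbol of order $r$.
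\item The family commutes with unitary intertwining operators.
\item For each simple root $\alpha$, the Taylor series of $m_0$ transverse to the wall $\alpha^\perp$ satisfies, asymptotically along the wall, the Arthur--Campoli relations of the rank one group $M_\alpha$.
\item Each $m_{P,\sigma}$ is asymptotic to the Taylor series of $m_0$, evaluated at the complex parameter of an embedding of $\sigma$ into a principal series.
\end{enumerate}
It suffices to impose finitely many of the relations in \textup{(3)}.
\end{theorem*}

Conditions (3) and (4) are empty in rank one, and they hold automatically for the trivial bundle. This explains their absence from \cite{DH} and \cite{Hans}. In general neither can be dropped (Example \ref{ex-needed}). Although they take part in its proof, they do not appear in the statement of the following criterion (Corollary \ref{cor-proper}).

\begin{theorem*}
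A properly supported equivariant operator between homogeneous vector bundles is a PSDO of order $r$ if and only if its function $m_0$ is a symbol of order $r$. It is a classical PSDO if and only if $m_0$ is a classical symbol.
\end{theorem*}

We also remove the rank one hypothesis from the theorem of DeBello and Higson, for linear semisimple groups (Corollary \ref{cor-cstar}).

The proof in \cite{Hans} estimates kernels by means of the Abel transform, following Anker's work on multipliers (see \cite{Anker}). Our proof is independent of it. We lift $m_0$, to leading order, to a $K$-equivariant symbol on the cotangent space of $G/K$ at the base point, and then quantize, subtract and repeat. The lifting statement, Theorem \ref{thm-lift}, is where the work lies.

Several ideas come from earlier work. The exact relations behind (3) and (4) belong to the Paley--Wiener theorems of Campoli \cite{Campoli}, Arthur \cite{Arthur83} and Delorme \cite{Delorme}; see Olbrich and Palmirotta \cite{OP} for distributional sections of bundles. Those theorems characterize compact support, and we do not use them. Division by a matrix built from the covariants of Kostant and Rallis \cite{KR} goes back to Kostant and Helgason; see \cite[Chapter III]{Helgason}. Polynomial relatives of the lifting theorem are the vector-valued Chevalley restriction theorems in \cite{KNV,Oda}. Rank one conditions on the symbols of invariant differential operators occur in work of Tirao and collaborators; see \cite{BCT}. As in Arthur's theorem, our relations are defined through Eisenstein integrals, and we do not list them in closed form.

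\section{Analysis on Homogeneous Vector Bundles}

This section fixes notation and states the representation theory that we use. General references are \cite{Knapp} and \cite{Wallach}.

\subsection{Structure theory of $G$}

Throughout, $G$ is a connected noncompact semisimple Lie group with finite center, and $\mathfrak g=\mathfrak k\oplus\p$ is a Cartan decomposition. Fix a maximal abelian subspace $\ab\subset\p$ and a system of positive restricted roots. Write $\Sigma_0^+$ for the indivisible positive roots, $\rho$ for the half sum of the positive roots with multiplicities, $W$ for the Weyl group and $P_0=MAN_0$ for the minimal parabolic subgroup. We take the Iwasawa decomposition in the order
\[
g\in N_0\exp(\HI(g))\,\kI(g),\qquad \HI(g)\in\ab,\quad \kI(g)\in K.
\]
For a standard parabolic subgroup $P=M_PA_PN_P$ put $K_P=K\cap M_P$. The Killing form gives inclusions $\ab_P^*\subset\ab^*\subset\p^*$.

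A simple root $\alpha$ determines a standard parabolic subgroup $M_\alpha A_\alpha N_\alpha$ with $\ab_\alpha=\ker\alpha$. We call $\ab_\alpha^*=\alpha^\perp$ a \emph{wall}. The group $M_\alpha$ has real rank one and inherits its Iwasawa decomposition from $G$. With $K_\alpha=K\cap M_\alpha$ and $\p_\alpha=\p\cap\mathfrak m_\alpha$ we have
\[
\ab^*=\ab_\alpha^*\oplus\R\alpha,\qquad \p_\alpha^*=K_\alpha\cdot\R\alpha,\qquad G=N_\alpha A_\alpha M_\alpha K.
\]

Fix finite-dimensional unitary representations $(\tau_1,V_1)$ and $(\tau_2,V_2)$ of $K$. Let $K$ act on
\[
E=\Hom(V_1,V_2)\qquad\text{by}\qquad k\cdot u=\tau_2(k)\,u\,\tau_1(k)^{-1}.
\]
Then $W$ acts on $E^M=\Hom_M(V_1,V_2)$.

\subsection{Equivariant operators and their Fourier transforms}

Sections of $G\times_KV_i$ are functions $f:G\to V_i$ with $f(gk)=\tau_i(k)^{-1}f(g)$. An \emph{equivariant operator} is a continuous $G$-map $T:C_c^\infty(G/K;V_1)\to C^\infty(G/K;V_2)$. It has the form
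\[
(Tf)(x)=\int_G\kappa(g)f(xg)\,dg
\]
for a unique $E$-valued distribution $\kappa$, its \emph{kernel}, that is \emph{spherical} in the sense that $\kappa(k_2gk_1)=\tau_2(k_2)\kappa(g)\tau_1(k_1)$. The operator is properly supported exactly when $\kappa$ has compact support.

Let $\mathscr C(G)$ be the Harish-Chandra Schwartz space. It consists of the smooth functions all of whose two-sided derivatives are $O(\varphi_0(g)(1+|g|)^{-N})$ for every $N$. Here $\varphi_0$ is the basic spherical function and $|g|$ is the distance from $gK$ to $eK$. Let $\mathcal O$ be the space of sums of a properly supported equivariant operator and an operator with kernel in $\mathscr C(G)\otimes E$.

A \emph{cuspidal pair} $(P,\sigma)$ consists of a standard parabolic subgroup and a discrete series representation of $M_P$, taken from a fixed set of representatives. For $\nu\in\ab_P^*$, let $\pi_{P,\sigma,\nu}$ be the representation by right translation on functions $\phi:G\to H_\sigma$ with
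\[
\phi(ne^Hxg)=e^{(i\nu+\rho)(H)}\sigma(x)\phi(g)\qquad(n\in N_P,\ H\in\ab_P,\ x\in M_P).
\]
For $\pi=\pi_{P,\sigma,\nu}$, evaluation at $e$ identifies $[H_\pi\otimes V_i]^K$ with
\[
I_\sigma(V_i)=[H_\sigma\otimes V_i]^{K_P}.
\]
This space is finite-dimensional, and it is zero for all but finitely many pairs.

\begin{definition}
A \emph{family} $m$ is a collection of functions
\[
m_{P,\sigma}:\ab_P^*\to\Hom(I_\sigma(V_1),I_\sigma(V_2))
\]
indexed by the cuspidal pairs. We write $m_0:\ab^*\to E^M$ for the unique function with $m_{P_0,\delta}=1\otimes m_0$ for all $\delta\in\wh M$. The family is \emph{symmetric} if
\[
(U\otimes1)\,m_{P,\sigma}(\nu)=m_{P',\sigma'}(\nu')\,(U\otimes1)
\]
for every unitary equivalence $U$ from $\pi_{P,\sigma,\nu}$ to $\pi_{P',\sigma',\nu'}$.
\end{definition}

The \emph{Fourier transform} of $T\in\mathcal O$ is the symmetric family
\[
\wh T_{P,\sigma}(\nu)=\int_G\pi_{P,\sigma,\nu}(g)\otimes\kappa(g)\,dg .
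\]
It turns composition into the pointwise product. For a section $f$, define
\[
\mathcal Ff(\pi)=\int_G\pi(x)^{-1}\otimes f(x)\,dx\ :\ H_\pi\to[H_\pi\otimes V_i]^K.
\]
A change of variables gives
\begin{equation}\label{eq-multiplier}
\mathcal F(Tf)=\wh T\cdot\mathcal Ff .
\end{equation}
If $T$ is properly supported, then
\begin{equation}\label{eq-T0}
\wh T_0(\lambda)=\int_Ge^{(i\lambda+\rho)(\HI(g))}\,\kappa(g)\,\tau_1(\kI(g))^{-1}\,dg .
\end{equation}
Pushing forward by $\HI$ shows that $\wh T_0$ is then the Euclidean Fourier transform of a compactly supported distribution on $\ab$. In particular it is entire on $\ab_\C^*$.

\subsection{The Harish-Chandra Schwartz space}

The next theorem is the $K$-finite case of Arthur's description \cite{Arthur75} of the Fourier transform of $\mathscr C(G)$. It rests on Harish-Chandra's Plancherel theorem \cite{HC}; see also \cite[\S III.1]{Arthur83} and \cite{CD}.

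\begin{theorem}[Harish-Chandra, Arthur]\label{thm-schwartz}
The Fourier transform is a bijection from the equivariant operators with kernel in $\mathscr C(G)\otimes E$ onto the symmetric families of Schwartz functions.
\end{theorem}

The usual statement imposes symmetry only under the normalized intertwining operators. These are unitary equivalences, and a Fourier transform commutes with every unitary equivalence, so the form above follows.

\begin{corollary}\label{cor-injective}
The Fourier transform is injective on $\mathcal O$.
\end{corollary}

\begin{proof}
Suppose $\wh T=0$. If $S$ is an equivariant operator on sections of $G\times_KV_1$ with smooth compactly supported kernel, then $TS$ has kernel in $\mathscr C(G)\otimes E$ and Fourier transform zero. Hence $TS=0$. Now let $S$ run through an approximate identity.
\end{proof}

\subsection{Casselman embeddings}\label{sec-casselman}

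Let $(P,\sigma)$ be a cuspidal pair with $P\ne P_0$. By Casselman's subrepresentation theorem and the Casselman--Wallach theorem \cite[Theorem 3.8.3 and Chapter 11]{Wallach}, there is a continuous $M_P$-embedding $\iota$ of the smooth vectors of $\sigma$ into a principal series of $M_P$. This principal series is induced from $\delta\otimes e^{i\mu}$ for some $\delta\in\wh M$ and $\mu\in(\ab\cap\mathfrak m_P)_\C^*$. We fix one such $(\iota,\delta,\mu)$ for each pair.

Sending $\phi$ to $g\mapsto\iota(\phi(g))(e)$ embeds the smooth vectors of $\pi_{P,\sigma,\nu}$ into the nonunitary principal series $\pi_{P_0,\delta,\nu+\mu}$. We obtain injective maps
\[
J_i:I_\sigma(V_i)\to I_\delta(V_i)
\]
that act on the first tensor factor and do not depend on $\nu$. For properly supported $T$ it follows that
\begin{equation}\label{eq-casselman}
J_2\,\wh T_{P,\sigma}(\nu)=\bigl(1\otimes\wh T_0(\nu+\mu)\bigr)J_1 .
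\end{equation}

\subsection{Arthur--Campoli relations in rank one}

Let $\alpha$ be a simple root. For $\lambda\in\ab_\C^*$ and $g\in G$ define $\Phi_\alpha(\lambda,g):E\to E^M$ by
\[
\Phi_\alpha(\lambda,g)u=\int_{K_\alpha}e^{(i\lambda+\rho)(\HI(kg))}\,\tau_2(k)\,u\,\tau_1(\kI(kg))^{-1}\,dk .
\]
It is entire in $\lambda$ and real-analytic in $g$. For $\lambda\in\C\alpha$ and $g\in M_\alpha$ it is, up to transposition, an Eisenstein integral of $M_\alpha$. The definition gives
\begin{align}
\Phi_\alpha(\lambda,k_2gk_1)\bigl(\tau_2(k_2)u\tau_1(k_1)\bigr)&=\Phi_\alpha(\lambda,g)u,\label{eq-Phi1}\\
\Phi_\alpha(\nu+z\alpha,ne^Hx)&=e^{(i\nu+\rho)(H)}\,\Phi_\alpha(z\alpha,x)\label{eq-Phi2}
\end{align}
for $k_1\in K$, $k_2\in K_\alpha$, $\nu\in\ab_\alpha^*$, $z\in\C$, $n\in N_\alpha$, $H\in\ab_\alpha$ and $x\in M_\alpha$. Replacing $g$ by $kg$ in \eqref{eq-T0} and averaging over $k\in K_\alpha$ gives
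\begin{equation}\label{eq-Phi3}
\wh T_0(\lambda)=\int_G\Phi_\alpha(\lambda,g)\,\kappa(g)\,dg .
\end{equation}

\begin{definition}\label{def-relation}
A \emph{relation for $\alpha$} is a functional on entire functions $f:\C\to E^M$ of the form
\begin{equation}\label{eq-L}
L(f)=\sum_{s=1}^{s_0}\ell_s\bigl(f^{(j_s)}(z_s)\bigr),\qquad \ell_s\in(E^M)^*,\quad j_s\ge0,\quad z_s\in\C,
\end{equation}
that annihilates $z\mapsto\Phi_\alpha(z\alpha,x)u$ for all $x\in M_\alpha$ and $u\in E$.
\end{definition}

The relations depend only on $M_\alpha$ and on the restrictions of $V_1$ and $V_2$ to $K_\alpha$.

\begin{lemma}\label{lem-exact}
If $T$ is properly supported and $\nu\in\ab_\alpha^*$, then every relation for $\alpha$ annihilates $z\mapsto\wh T_0(\nu+z\alpha)$.
\end{lemma}

\begin{proof}
By \eqref{eq-Phi1} and \eqref{eq-Phi2}, a relation annihilates $z\mapsto\Phi_\alpha(\nu+z\alpha,g)u$ for all $g\in G$ and $u\in E$. Apply \eqref{eq-Phi3}.
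\end{proof}

\section{Symbol Functions}

Here we prove two lemmas on Euclidean symbols and record the invariant theory that we need. For the calculus of PSDOs we follow \cite[Chapter XVIII]{Hormander}.

\subsection{Symbols on Euclidean spaces}

Let $U$ be a Euclidean space and $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$. The class $S^r=S^r(U)$ consists of the smooth functions $f$ on $U$, with values in a given finite-dimensional space, such that $|\partial^\gamma f(\lambda)|\le C_\gamma\langle\lambda\rangle^{r-|\gamma|}$ for all $\gamma$. It is preserved by restriction to subspaces. The intersection $S^{-\infty}$ is the Schwartz space. If $U=0$, every function is in $S^{-\infty}$.

We write $f\sim\sum_jf_j$ if $f-\sum_{j<N}f_j\in S^{r_N}$ with $r_N\to-\infty$. When $f_j\in S^{r-j}$ for all $j$, one can then take $r_N=r-N$, as comparison with a longer partial sum shows. A symbol of order $r$ is \emph{classical} if it has such an expansion with $f_j$ homogeneous of degree $r-j$ for large $|\lambda|$. The directional derivative $\partial_\mu$ is defined for $\mu\in U_\C$ by complex linearity.

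\begin{lemma}\label{lem-translate}
Let $f\in S^r(\ab^*)$ be the Fourier transform of a compactly supported distribution, and let $\mu\in\ab_\C^*$. Then $f(\,\cdot+\mu)\in S^r$, and $f(\,\cdot+\mu)\sim\sum_j\partial_\mu^jf/j!$.
\end{lemma}

\begin{proof}
Write $f(\lambda)=\langle u,e^{i\lambda}\rangle$, and choose $\chi\in C_c^\infty(\ab)$ equal to $1$ near the support of $u$. Then $f(\,\cdot+s\mu)$ is the transform of $\chi e^{is\mu}u$. So it equals $f*\phi_s$, with $\{\phi_s\}_{0\le s\le1}$ bounded in the Schwartz space. By Peetre's inequality these functions are bounded in $S^r$. The same argument applies to $\partial_\mu^Nf\in S^{r-N}$. Hence the Taylor remainder
\[
\int_0^1\frac{(1-s)^{N-1}}{(N-1)!}\,(\partial_\mu^Nf)(\,\cdot+s\mu)\,ds
\]
lies in $S^{r-N}$.
\end{proof}

\subsection{Division of symbols}

We say that a homogeneous polynomial $p$ of degree $n$ \emph{almost divides} $g\in S^s$ if $g\in p\,S^{s-n}+S^{s-1}$. The notion refers to the stated order $s$.

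\begin{lemma}\label{lem-division}
Let $t$ be a nonzero real linear form on $U$. Use coordinates $(y,t)$, where $y$ is the orthogonal projection to $U_0=\ker t$.
\begin{enumerate}
\item[(i)] If $f$ is smooth and $tf\in S^{s+1}$, then $f\in S^s$.
\item[(ii)] The power $t^n$ almost divides $g\in S^s$ if and only if $\partial_t^kg|_{U_0}\in S^{s-k-1}$ for $0\le k<n$.
\item[(iii)] Let $t_1,\dots,t_q$ be pairwise non-proportional nonzero real linear forms. If each $t_i^{n_i}$ almost divides $g\in S^s$, then so does $\prod_it_i^{n_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $g=tf$. Where $|t|\ge\langle y\rangle$, the estimates follow by differentiating $g/t$. Where $|t|\le\langle y\rangle$, differentiate $f(y,t)=\int_0^1(\partial_tg)(y,ct)\,dc$, and use that $\langle(y,ct)\rangle$ is comparable to $\langle y\rangle$ uniformly in $c$.

(ii) Necessity is immediate. For sufficiency take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. The function
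\[
g'(y,t)=\chi\bigl(t/\langle y\rangle\bigr)\sum_{k<n}\frac{t^k}{k!}\,(\partial_t^kg)(y,0)
\]
is in $S^{s-1}(U)$, and $g-g'=t^nf$ with $f$ smooth. By (i), $f\in S^{s-n}$.

(iii) We first prove a cancellation rule. Let $u$ be a real linear form not proportional to $t$, let $f\in S^s$, and suppose that $t^n$ almost divides $uf\in S^{s+1}$. We have
\[
\partial_t^k(uf)=u\,\partial_t^kf+k\,(\partial_tu)\,\partial_t^{k-1}f .
\]
For $k<n$ the left side restricts to an element of $S^{s-k}(U_0)$. Induction on $k$, with (i) applied to $u|_{U_0}$, gives $\partial_t^kf|_{U_0}\in S^{s-k-1}$. So $t^n$ almost divides $f$.

Now choose $f\in S^{s-n_1}$ with $g-t_1^{n_1}f\in S^{s-1}$. For $i\ge2$ the power $t_i^{n_i}$ almost divides $t_1^{n_1}f$, and hence $f$ by the cancellation rule. Induction on $q$ finishes the proof.
\end{proof}

\subsection{Equivariant functions on $\p^*$}

A \emph{covariant} is a $K$-equivariant polynomial map $\p^*\to E$. It maps $\ab^*$ into $E^M$.

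\begin{theorem}[Kostant--Rallis \cite{KR}]\label{thm-KR}
The covariants form a free module of rank $d=\dim E^M$ over the $K$-invariant polynomials, with a homogeneous basis $h_1,\dots,h_d$. If $\lambda\in\ab_\C^*$ is orthogonal to no root, then $h_1(\lambda),\dots,h_d(\lambda)$ is a basis of $E^M$.
\end{theorem}

Kostant and Rallis work with the adjoint group. This is no restriction, since the center of $G$ lies in $M$ and acts trivially on $\p$. The second assertion holds because the complex orbit of such a $\lambda$ is closed and isomorphic to $K_\C/M_\C$, so that every vector of $E^M$ is the value of a covariant at $\lambda$.

\begin{lemma}\label{lem-dadok}
Every $W$-invariant scalar symbol $f\in S^s(\ab^*)$ is the restriction of a $K$-invariant symbol $\tilde f\in S^s(\p^*)$.
\end{lemma}

\begin{proof}
By Dadok's theorem \cite{Dadok}, restriction $C^\infty(\p^*)^K\to C^\infty(\ab^*)^W$ is bijective. Its inverse $f\mapsto\tilde f$ is continuous by the open mapping theorem. Let $\psi$ be a radial cutoff supported in an annulus and equal to $1$ near the unit sphere. The functions $R^{-s}\psi\cdot f(R\,\cdot)$, $R\ge1$, are bounded in $C^\infty(\ab^*)$. So their extensions $R^{-s}\psi\cdot\tilde f(R\,\cdot)$ are bounded in $C^\infty(\p^*)$. On the unit sphere this is the symbol estimate for $\tilde f$ at radius $R$.
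\end{proof}

\section{Equivariant Hörmander PSDOs on Vector Bundles}

We now define the class of complete symbols and prove the easier half of the classification, Theorem \ref{thm-necessary}.

\subsection{Principal symbols and quantization}

The kernel $\kappa$ of an equivariant Hörmander PSDO is smooth off $K$. Let $\Psi^r(V_1,V_2)$ be the space of such operators of order $r$ for which $(1-\chi)\kappa\in\mathscr C(G)\otimes E$. Here $\chi\in C_c^\infty(G)$ is any bi-$K$-invariant function equal to $1$ near $K$. Thus $\Psi^r(V_1,V_2)\subset\mathcal O$. The principal symbol at $eK$ is a $K$-invariant class in $S^r(\p^*,E)/S^{r-1}(\p^*,E)$. By averaging, it has a representative in the space $S^r(\p^*,E)^K$ of equivariant symbols.

\begin{construction}
We use the standard quantization by the exponential map; compare \cite{Widom}. Fix a radial $\chi\in C_c^\infty(\p)$ equal to $1$ near $0$. For $a\in S^r(\p^*,E)^K$ set
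\[
(\Op(a)f)(g)=(2\pi)^{-\dim\p}\int_{\p^*}\int_\p e^{-i\xi(X)}a(\xi)\,\chi(X)f(g\exp X)\,dX\,d\xi .
\]
Equivariance of $a$ makes the result a section. In the tubular coordinates $[g,X]\mapsto(gK,g\exp(X)K)$, the Schwartz kernel is conormal to the diagonal. By \cite[\S18.2]{Hormander}, $\Op(a)$ is a properly supported equivariant PSDO of order $r$ with principal symbol $a$. It is classical if $a$ is classical, and differential if $a$ is a polynomial.
\end{construction}

\begin{lemma}\label{lem-principal}
Let $T$ be a properly supported equivariant PSDO of order $r$, with principal symbol $a$ at $eK$. Then
\[
\wh T_0\in S^r(\ab^*)\qquad\text{and}\qquad\wh T_0-a|_{\ab^*}\in S^{r-1}(\ab^*).
\]
The function $\wh T_0$ is classical if $T$ is classical, and a polynomial if $T$ is differential.
\end{lemma}

\begin{proof}
By \eqref{eq-T0}, $\wh T_0(\lambda)v=(Te_{\lambda,v})(e)$ for the section
\[
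e_{\lambda,v}(g)=e^{(i\lambda+\rho)(\HI(g))}\tau_1(\kI(g))^{-1}v .
\]
Use the global chart $(Y,H)\mapsto\exp(Y)\exp(H)K$ on $\mathfrak n_0\times\ab$, and trivialize both bundles by restricting sections to $N_0A$. Then $e_{\lambda,v}$ becomes $e^{i\lambda(H)}e^{\rho(H)}v$. So $\wh T_0(\lambda)$ is the Euclidean complete symbol of the properly supported PSDO $T\circ e^{\rho}$, evaluated at the origin and at the covector $(0,\lambda)$. The differential of $\HI$ at $eK$ is the orthogonal projection $\p\to\ab$, so this covector is $\lambda\in\ab^*\subset\p^*$. All the assertions follow.
\end{proof}

\subsection{Equivariant Hörmander PSDOs on the tempered dual}

\begin{definition}[Harish-Chandra symbols]\label{def-symbol}
A family $m$ is a \emph{Harish-Chandra symbol of order $r$} if it satisfies the following conditions.
\begin{enumerate}
\item[(S1)] $m_{P,\sigma}\in S^r(\ab_P^*)$ for every cuspidal pair.
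\item[(S2)] The family $m$ is symmetric.
\item[(S3)] For every simple root $\alpha$ and every relation $L$ for $\alpha$,
\[
\sum_{j\ge0}\frac1{j!}\,L\bigl(z^j\,\partial_\alpha^jm_0(\nu)\bigr)\sim0\qquad\text{as symbols in }\nu\in\ab_\alpha^*.
\]
Here $L$ acts in the variable $z$.
\item[(S4)] For every cuspidal pair with $P\ne P_0$, in the notation of Section \ref{sec-casselman},
\[
J_2\,m_{P,\sigma}(\nu)\sim\sum_{j\ge0}\frac1{j!}\bigl(1\otimes\partial_\mu^jm_0(\nu)\bigr)J_1\qquad\text{as symbols in }\nu\in\ab_P^*.
\]
\end{enumerate}
We denote the space of these families by $S^r_\HC(V_1,V_2)$.
\end{definition}

The name extends the one introduced in \cite{Hans}. A symbol need not continue to complex parameters, and the Taylor series in (S3) and (S4) stand in for its values there.

\begin{remark}\label{rem-order}
Conditions (S2)--(S4) are linear and do not involve $r$. Since $J_2$ is injective, (S4) and $m_0\in S^s$ together imply that $m_{P,\sigma}\in S^s$ for every pair. If $G$ has real rank one, the spaces $\ab_\alpha^*$ and $\ab_P^*$ in (S3) and (S4) are zero, and both conditions are empty.
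\end{remark}

\begin{lemma}\label{lem-compact}
If $T$ is a properly supported equivariant operator and $\wh T_0\in S^r$, then $\wh T\in S^r_\HC(V_1,V_2)$.
\end{lemma}

\begin{proof}
Every Fourier transform satisfies (S2). Conditions (S1) and (S4) follow from \eqref{eq-casselman} and Lemma \ref{lem-translate}. Let $L$ be a relation, written as in \eqref{eq-L}. Lemmas \ref{lem-exact} and \ref{lem-translate} give, on $\ab_\alpha^*$,
\[
0=\sum_s\ell_s\bigl((\partial_\alpha^{j_s}\wh T_0)(\nu+z_s\alpha)\bigr)
\sim\sum_{j\ge0}\ \sum_{s:\,j_s\le j}\frac{z_s^{\,j-j_s}}{(j-j_s)!}\,\ell_s\bigl(\partial_\alpha^j\wh T_0(\nu)\bigr).
\]
The inner sum equals $L(z^j\partial_\alpha^j\wh T_0(\nu))/j!$. This is (S3).
\end{proof}

\begin{theorem}\label{thm-necessary}
If $T\in\Psi^r(V_1,V_2)$, then $\wh T\in S^r_\HC(V_1,V_2)$.
\end{theorem}

\begin{proof}
Split the kernel as $\chi\kappa+(1-\chi)\kappa$. Lemmas \ref{lem-principal} and \ref{lem-compact} apply to the first part. By Theorem \ref{thm-schwartz}, the second part gives a symmetric family of Schwartz functions. Such a family satisfies (S3) and (S4), since every term in them is a Schwartz function.
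\end{proof}

\section{Equivariant Harish-Chandra PSDOs on Vector Bundles}

It remains to show that every Harish-Chandra symbol comes from a PSDO. We state the lifting theorem, draw its consequences, and prove it last.

\subsection{Definitions and main results}

\begin{definition}
An \emph{equivariant Harish-Chandra PSDO of order $r$} is an operator $T_m:C_c^\infty(G/K;V_1)\to L^2(G/K;V_2)$ such that $\mathcal F(T_mf)=m\cdot\mathcal Ff$ for all $f$, where $m\in S^r_\HC(V_1,V_2)$. By the Plancherel theorem, $m$ determines $T_m$.
\end{definition}

\begin{theorem}[Lifting theorem]\label{thm-lift}
For each simple root $\alpha$ there is a finite set $\mathcal L_\alpha$ of relations, independent of $r$, such that the following holds. Let $m$ be a symmetric family with $m_0\in S^r$ that satisfies \textup{(S3)} for all $\alpha$ and all $L\in\mathcal L_\alpha$. Then there is $a\in S^r(\p^*,E)^K$ with
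\[
m_0-a|_{\ab^*}\in S^{r-1}(\ab^*).
\]
\end{theorem}

The proof is in Section \ref{sec-proof}. The classification follows from it by iteration.

\begin{theorem}\label{thm-main}
For every $r\in\R$, the Fourier transform is a bijection
\[
\Psi^r(V_1,V_2)\longrightarrow S^r_\HC(V_1,V_2).
\]
Thus the equivariant Harish-Chandra PSDOs of order $r$ are exactly the elements of $\Psi^r(V_1,V_2)$. The space $S^r_\HC(V_1,V_2)$ does not depend on the embeddings chosen in Section \ref{sec-casselman}. It is unchanged if \textup{(S3)} is imposed only for $L\in\mathcal L_\alpha$.
\end{theorem}

\begin{proof}
The map is well defined by Theorem \ref{thm-necessary} and injective by Corollary \ref{cor-injective}. Let $m$ satisfy (S1), (S2), (S4), and (S3) for the sets $\mathcal L_\alpha$. We construct $T\in\Psi^r(V_1,V_2)$ with $\wh T=m$. Together with \eqref{eq-multiplier}, this proves all the assertions.

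Put $m^{(0)}=m$. Suppose that $m^{(k)}$ satisfies the same conditions with order $r-k$. Theorem \ref{thm-lift} gives $a_k\in S^{r-k}(\p^*,E)^K$ whose restriction agrees with $m^{(k)}_0$ modulo $S^{r-k-1}$. Set
\[
m^{(k+1)}=m^{(k)}-\wh{\Op(a_k)} .
\]
By Theorem \ref{thm-necessary}, Lemma \ref{lem-principal} and Remark \ref{rem-order}, this family satisfies the same conditions with order $r-k-1$.

Choose $a\sim\sum_ka_k$ by \cite[Proposition 18.1.3]{Hormander}, and average over $K$ to make $a$ equivariant. For every $N$, the family $m-\wh{\Op(a)}$ is the difference of $m^{(N)}$ and the Fourier transform of $\Op(a-\sum_{k<N}a_k)$. Both have order $r-N$. So $m-\wh{\Op(a)}$ is a symmetric family of Schwartz functions. By Theorem \ref{thm-schwartz} it is the transform of an operator $T'$ with kernel in $\mathscr C(G)\otimes E$. Take $T=\Op(a)+T'$.
\end{proof}

\begin{corollary}\label{cor-proper}
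Let $T$ be a properly supported equivariant operator. Then $T$ is a PSDO of order $r$ if and only if $\wh T_0\in S^r(\ab^*)$. It is a classical PSDO of order $r$ if and only if $\wh T_0$ is a classical symbol of order $r$.
\end{corollary}

\begin{proof}
Necessity is Lemma \ref{lem-principal}. Suppose $\wh T_0\in S^r$. By Lemma \ref{lem-compact} and Theorem \ref{thm-main}, some element of $\Psi^r(V_1,V_2)$ has the same Fourier transform as $T$. It equals $T$ by Corollary \ref{cor-injective}.

Suppose further that $\wh T_0$ is classical, and let $a\in S^r(\p^*,E)^K$ represent the principal symbol of $T$. The functions $R^{-r}a(R\,\cdot)$, $R\ge1$, are bounded in $C^\infty(\p^*\setminus0)$. As $R\to\infty$ they converge pointwise, by Lemma \ref{lem-principal} and because $\p^*=K\cdot\ab^*$. The limit $a'$ is therefore smooth, equivariant and homogeneous, and it restricts to the leading term of $\wh T_0$. Cut $a'$ off radially near $0$. Then $(T-\Op(a'))\wh{\ }_0$ is a classical symbol of order $r-1$, so $T-\Op(a')$ has order $r-1$ by the first part. Repeating the argument gives a classical expansion of $T$.
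\end{proof}

Let $\overline{\ab_P^*}$ be the compactification of $\ab_P^*$ by a sphere at infinity. For a continuous function $f$ on it and a unit vector $\theta$, write $f^\infty(\theta)=\lim_{R\to\infty}f(R\theta)$.

\begin{corollary}\label{cor-cstar}
Let $G$ be linear. Consider the closure, in the $L^2$ operator norm, of the properly supported equivariant classical PSDOs of order zero. The Fourier transform extends to an isometry from this closure onto the space of symmetric families $m$, with the supremum norm, such that:
\begin{enumerate}
\item[(i)] each $m_{P,\sigma}$ extends to a continuous function on $\overline{\ab_P^*}$;
\item[(ii)] for each unit vector $\theta\in\ab^*$, the stabilizer of $\theta$ in $K$ fixes $m_0^\infty(\theta)$;
\item[(iii)] $m_{P,\sigma}^\infty(\theta)=1\otimes m_0^\infty(\theta)$ for each cuspidal pair and each unit vector $\theta\in\ab_P^*$.
\end{enumerate}
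\end{corollary}

In real rank one, (ii) and (iii) are automatic, in agreement with \cite[Theorem 6.5.2]{DH}.

\begin{proof}
The transform is isometric by \eqref{eq-multiplier} and the Plancherel theorem. Let $T$ be classical of order zero, with homogeneous principal symbol $a$. Lemma \ref{lem-principal} and (S4) give (i), with $\wh T_0^\infty(\theta)=a(\theta)$. Hence (ii) holds. For $\theta\in\ab_P^*$, the map $a(\theta)$ commutes with $K_P$, so (S4) gives
\[
J_2\,\wh T^\infty_{P,\sigma}(\theta)=(1\otimes a(\theta))J_1=J_2\,(1\otimes a(\theta)).
\]
This proves (iii). Symmetry and the three conditions pass to uniform limits.

Conversely, let $m$ be as in the statement. Identity \eqref{eq-Gamma} below holds for every symmetric family. Put $\lambda=R\theta$ in it, divide by $R^D$ and let $R\to\infty$. This gives $m_0^\infty(w\theta)=w\cdot m_0^\infty(\theta)$ for regular $\theta$, and then for all $\theta$ by continuity. Elements of $\ab^*$ that are conjugate under $K$ are conjugate under $W$. So by (ii), the formula $a(k\theta)=k\cdot m_0^\infty(\theta)$ defines a continuous equivariant function on the unit sphere of $\p^*$.

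Approximate $a$ within $\epsilon$ by a smooth equivariant function, and quantize the latter to a classical operator $T$ of order zero. By (iii), all boundary values of $m-\wh T$ have norm at most $\epsilon$. Multiplication by a cutoff function of $|\nu|$ preserves symmetry, because $|\nu|$ is determined by the infinitesimal character of $\pi_{P,\sigma,\nu}$. Hence $m-\wh T$ is within $2\epsilon$ of a continuous symmetric family that vanishes at infinity. By the structure theorem for $C_r^*(G)$ \cite{Wassermann,CCH}, such families are uniform limits of transforms of smooth compactly supported kernels. So $m$ lies in the closure of the image.
\end{proof}

\subsection{Examples}

\begin{example}[The trivial bundle]
Let $V_1=V_2=\C$. Only the spherical principal series contributes, so (S4) is empty and (S2) says that $m_0$ is $W$-invariant. The function $\Phi_\alpha(z\alpha,\cdot)$ is a spherical function on $M_\alpha$, with Laplace eigenvalue $-|\alpha|^2z^2-c$ for a constant $c$. Applying powers of the Laplacian at the identity shows that every relation annihilates the even polynomials. The odd derivatives $\partial_\alpha^jm_0$ vanish on the wall, so every term in (S3) is zero. In this case Theorem \ref{thm-main} is the theorem of Hans.
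\end{example}

\begin{example}[Both asymptotic conditions are needed]\label{ex-needed}
Let $G=\mathrm{SL}(3,\R)$. Choose a cuspidal pair $(P,\sigma)$ with $\dim\ab_P=1$, and $V_1=V_2=V$ with $I_\sigma(V)\ne0$. Let $m_0$ be the identity, and let the members for nonminimal parabolic subgroups be zero. This family satisfies (S1) with $r=0$. It satisfies (S2), because cuspidal pairs with non-associate parabolic subgroups give inequivalent representations. It satisfies (S3), because the identity operator has the same $m_0$. It violates (S4). So the orthogonal projection onto the minimal principal series part of $L^2(G/K;V)$ lies in no $\Psi^r(V,V)$. In real rank one, the corresponding projection lies in $\Psi^0(V,V)$.

Next let $G=\mathrm{SL}(3,\C)$ and $V_1=V_2=V=\p_\C$. Only $P_0$ is cuspidal, so (S4) is empty. Let $m_0$ be the constant orthogonal projection onto $V^M=\ab_\C$. The family is the identity on the spherical principal series and zero on the others, so (S1) and (S2) hold with $r=0$. If (S3) held, Theorem \ref{thm-lift} would give an equivariant symbol $a$ with $a(\nu)\to m_0$ as $\nu\to\infty$ in a wall $\ab_\alpha^*$. Then $m_0$ would commute with $K_\alpha$. But $K_\alpha$ does not preserve $\ab_\C$.
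\end{example}

\subsection{Proof of Theorem \ref{thm-lift}}\label{sec-proof}

We may assume $E^M\ne0$. The plan is to solve $m_0=\sum_if_ih_i$, to leading order, by Cramer's rule. The determinant vanishes on the walls, and (S3) is what allows us to divide by it. There are seven steps.

\medskip
\textbf{Step 1: (The matrix of covariants)} Fix a basis of $E^M$. For $\lambda\in\ab_\C^*$, let $h(\lambda)$ be the square matrix whose columns are the vectors $h_i(\lambda)$ of Theorem \ref{thm-KR}. Put
\[
d_i=\deg h_i,\qquad D=\sum_id_i,\qquad\Delta=\det h .
\]
The polynomial $\Delta$ is homogeneous of degree $D$, and its complex zeros lie in the root hyperplanes. Hence
\begin{equation}\label{eq-Delta}
\Delta=c\prod_{\beta\in\Sigma_0^+}t_\beta^{\,n_\beta},\qquad t_\beta(\lambda)=\frac{\langle\lambda,\beta\rangle}{\langle\beta,\beta\rangle},
\end{equation}
with $c\ne0$ and integers $n_\beta\ge0$. Let $b_i(\lambda)\in(E^M)^*$ be the $i$-th row of the adjugate matrix $\adj h(\lambda)$. It is homogeneous of degree $D-d_i$, and
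\begin{equation}\label{eq-cramer}
b_i\,h_j=\delta_{ij}\Delta,\qquad\sum_i(b_iv)\,h_i=\Delta\,v\quad(v\in E^M).
\end{equation}
Let $\varepsilon(w)$ be the determinant of $w\in W$ on $E^M$. Since $h(w\lambda)=w\,h(\lambda)$,
\begin{equation}\label{eq-sign}
\Delta(w\lambda)=\varepsilon(w)\Delta(\lambda),\qquad b_i(w\lambda)(w\cdot v)=\varepsilon(w)\,b_i(\lambda)v .
\end{equation}
In particular, $W$-conjugate hyperplanes have the same exponent in \eqref{eq-Delta}.

\medskip
\textbf{Step 2: (Weyl symmetry to leading order)} Let $w\in W$ and $\lambda\in\ab^*$. For each $\delta\in\wh M$, the representations $\pi_{P_0,\delta,\lambda}$ and $\pi_{P_0,w\delta,w\lambda}$ are unitarily equivalent \cite{KS}. Choosing such equivalences, we get a linear map $C_w(\lambda)$ on $E^M$ such that
\[
m_0(w\lambda)=C_w(\lambda)\,m_0(\lambda)
\]
for \emph{every} symmetric family $m$.

Let $\Gamma(\lambda)$ be the matrix with columns $\wh{\Op(h_i)}_0(\lambda)$. By Lemma \ref{lem-principal}, its $i$-th column is $h_i$ plus a polynomial of degree less than $d_i$. The columns come from symmetric families, so $\Gamma(w\lambda)=C_w(\lambda)\Gamma(\lambda)$. Eliminating $C_w(\lambda)$ gives
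\begin{equation}\label{eq-Gamma}
\det\Gamma(\lambda)\;m_0(w\lambda)=\Gamma(w\lambda)\,\adj\Gamma(\lambda)\;m_0(\lambda).
\end{equation}
Modulo polynomials of degree less than $D$, we have
\[
\det\Gamma(\lambda)\equiv\Delta(\lambda),\qquad\Gamma(w\lambda)\adj\Gamma(\lambda)\equiv h(w\lambda)\adj h(\lambda)=\Delta(\lambda)\,w .
\]
Now let $m$ be as in the theorem. Since $m_0\in S^r$, \eqref{eq-Gamma} shows that $\Delta(\lambda)(m_0(w\lambda)-w\cdot m_0(\lambda))$ lies in $S^{r+D-1}$. By \eqref{eq-Delta} and Lemma \ref{lem-division}(i), $m_0(w\lambda)-w\cdot m_0(\lambda)$ lies in $S^{r-1}$. Therefore the $W$-equivariant symbol
\[
m'(\lambda)=\frac1{|W|}\sum_{w\in W}w^{-1}\cdot m_0(w\lambda)
\]
satisfies $m_0-m'\in S^{r-1}$.

\medskip
\textbf{Step 3: (Differential operators in rank one)} Fix a simple root $\alpha$ for Steps 3--5. For $j\ge0$, let $F_j\subset E^M$ be the space of values $p(\alpha)$, where $p:\p_\alpha^*\to E$ is a $K_\alpha$-equivariant polynomial, homogeneous of degree $j$.

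Let $B$ be an $M_\alpha$-equivariant differential operator between the bundles over $M_\alpha/K_\alpha$ defined by $V_1$ and $V_2$. Formulas \eqref{eq-T0} and \eqref{eq-Phi3}, and the proof of Lemma \ref{lem-principal}, apply with $M_\alpha$ in place of $G$. They attach to $B$ a polynomial $z\mapsto\wh B_0(z\alpha)$. Let $\mathcal D$ be the subspace of $\mathcal P=E^M[z]$ formed by these polynomials.

\begin{lemma}\label{lem-D}
The space $\mathcal D$ has the following properties.
\begin{enumerate}
\item[(i)] If $f\in\mathcal D$ has degree at most $j$, then its coefficient of $z^j$ lies in $F_j$.
\item[(ii)] It is stable under multiplication by some $\Omega(z)\in\operatorname{End}(E^M)[z]$ of the form $z^2\cdot\mathrm{id}$ plus terms of lower degree.
\item[(iii)] A functional of the form \eqref{eq-L} that vanishes on $\mathcal D$ is a relation.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B\ne0$ have exact order $k$. Its principal symbol $p$ at the base point is nonzero and $K_\alpha$-equivariant. Since $\p_\alpha^*=K_\alpha\cdot\R\alpha$, we have $p(\alpha)\ne0$. By Lemma \ref{lem-principal}, $\wh B_0(z\alpha)$ has degree exactly $k$ and leading coefficient $p(\alpha)\in F_k$.

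(ii) Compose $B$ with the Laplacian of the invariant connection on the second bundle, scaled to have principal symbol $|\xi|^2/|\alpha|^2$.

(iii) Define a real-analytic function $\psi:M_\alpha\to E^*$ by $\psi(x)u=L(z\mapsto\Phi_\alpha(z\alpha,x)u)$. Let $\eta$ be an $E$-valued distribution on $M_\alpha$ supported at $e$, and put
\[
\kappa(x)=\int_{K_\alpha}\int_{K_\alpha}\tau_2(k_2)^{-1}\eta(k_2xk_1)\tau_1(k_1)^{-1}\,dk_1\,dk_2 .
\]
This distribution is spherical and supported in $K_\alpha$, so it is the kernel of an equivariant differential operator $B$. By \eqref{eq-Phi1} and \eqref{eq-Phi3},
\[
\langle\psi,\eta\rangle=\langle\psi,\kappa\rangle=L\bigl(z\mapsto\wh B_0(z\alpha)\bigr)=0 .
\]
Thus all derivatives of $\psi$ vanish at $e$, and $\psi$ is zero on the identity component. Since $K_\alpha$ meets every component of $M_\alpha$, \eqref{eq-Phi1} gives $\psi=0$.
\end{proof}

\textbf{Step 4: (Choosing the relations)} Write $F_j^\perp\subset(E^M)^*$ for the annihilator of $F_j$.

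\begin{lemma}\label{lem-relations}
For every $j\ge0$ and $\ell\in F_j^\perp$ there is a relation $L$ such that, for all $v\in E^M$,
\[
L(z^jv)=\ell(v)\qquad\text{and}\qquad L(z^kv)=0\quad(0\le k<j).
\]
\end{lemma}

\begin{proof}
Make $\mathcal P$ a $\C[y]$-module by letting $y$ act as $\Omega(z)$. It is generated by the polynomials of degree at most one, and $\mathcal D$ is a submodule. So $Q=\mathcal P/\mathcal D$ is the direct sum of a finite-dimensional torsion module and a free module $\C[y]^s$.

Let $Q_j\subset Q$ be the image of the polynomials of degree at most $j$. It is finite-dimensional. Choose a monic $q\in\C[y]$ that kills the torsion, and whose degree exceeds the degrees of the free components of all elements of $Q_j$. Then $qQ\cap Q_j=0$.

On polynomials of degree at most $j$, apply $\ell$ to the coefficient of $z^j$. By Lemma \ref{lem-D}(i) this functional descends to $Q_j$. Extend it linearly to $Q$ so that it vanishes on $qQ$, and let $L$ be its pullback to $\mathcal P$. Then $L$ has the required values, and it vanishes on $\mathcal D$ and on $q(\Omega)\mathcal P$.

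The scalar polynomial $q_1(z)=\det q(\Omega(z))$ is monic, and $q_1\mathcal P\subset q(\Omega)\mathcal P$ by Cramer's rule. So $L$ factors through $\mathcal P/q_1\mathcal P$. By the Chinese remainder theorem it has the form \eqref{eq-L}, with the $z_s$ among the zeros of $q_1$. By Lemma \ref{lem-D}(iii) it is a relation.
\end{proof}

Let $\mathcal L_\alpha$ consist of one such $L$ for each $j<n_\alpha$ and each $\ell$ in a basis of $F_j^\perp$. For this $L$, the terms of index at most $j$ in (S3) add up to $\ell(\partial_\alpha^jm_0(\nu))/j!$. The term of index $k$ lies in $S^{r-k}$ for every $k$, so (S3) forces this partial sum into $S^{r-j-1}$. Since $m_0-m'\in S^{r-1}$, we obtain
\begin{equation}\label{eq-wall}
\ell(\partial_\alpha^jm')\big|_{\ab_\alpha^*}\in S^{r-j-1}\qquad\text{for all }j<n_\alpha\text{ and }\ell\in F_j^\perp .
\end{equation}

\medskip
\textbf{Step 5: (The adjugate matrix near a wall)} Expand
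\[
b_i(\nu+t\alpha)=\sum_kt^k\,b_{ik}(\nu),\qquad\nu\in\ab_\alpha^* .
\]
The polynomial $b_{ik}$ is homogeneous of degree $D-d_i-k$, and zero if this number is negative.

\begin{lemma}\label{lem-adjugate}
If $j+k<n_\alpha$, then $b_{ik}$ takes its values in $F_j^\perp$.
\end{lemma}

\begin{proof}
Let $\Theta:\p^*\to E$ be smooth and $K$-equivariant. We claim that the $t$-derivatives of $b_i\,\Theta|_{\ab^*}$ of order less than $n_\alpha$ vanish on the wall. If $\Theta=\sum_jf_jh_j$ is a covariant, this holds because $b_i\Theta=\Delta f_i$ by \eqref{eq-cramer}. Polynomials are dense in $C^\infty(\p^*,E)$. Averaging over $K$ shows that covariants are dense among smooth equivariant maps, and the claim follows.

Now let $v=p(\alpha)\in F_j$. Choose $\nu_0\in\ab_\alpha^*$ orthogonal to no root other than the multiples of $\alpha$. Its stabilizer in $K$ is $K_\alpha$, and the normal space to its $K$-orbit is $\ab_\alpha^*\oplus\p_\alpha^*$. By the tubular neighborhood theorem, $K\times_{K_\alpha}\mathcal B\to\p^*$ is an open embedding for a small ball $\mathcal B$ about $\nu_0$ in $\ab_\alpha^*\oplus\p_\alpha^*$. Take a $K_\alpha$-invariant $\chi\in C_c^\infty(\mathcal B)$ equal to $1$ near $\nu_0$. The formula
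\[
\Theta\bigl(x\cdot(\nu+\xi)\bigr)=\chi(\nu+\xi)\;x\cdot p(\xi)\qquad(x\in K,\ \nu+\xi\in\mathcal B),
\]
extended by zero, defines a smooth equivariant map. Near $\nu_0$ it satisfies $\Theta(\nu+t\alpha)=t^jv$. By the claim, $b_{ik}(\nu)v=0$ for $j+k<n_\alpha$ and $\nu$ near $\nu_0$. Since $b_{ik}$ is a polynomial, this holds for all $\nu$.
\end{proof}

\textbf{Step 6: (Dividing by the determinant)} Put $s_i=r+D-d_i$ and
\[
g_i(\lambda)=b_i(\lambda)\,m'(\lambda)\in S^{s_i}(\ab^*).
\]
For a simple root $\alpha$, an integer $0\le n<n_\alpha$ and $\nu\in\ab_\alpha^*$, the Leibniz rule gives
\[
\frac1{n!}\,\partial_\alpha^ng_i(\nu)=\sum_{j+k=n}\frac1{j!}\,b_{ik}(\nu)\,\partial_\alpha^jm'(\nu).
\]
By Lemma \ref{lem-adjugate}, $b_{ik}$ is a combination of fixed elements of $F_j^\perp$, with coefficients that are scalar polynomials of degree $D-d_i-k$. By \eqref{eq-wall}, each term on the right therefore has order
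\[
(D-d_i-k)+(r-j-1)=s_i-n-1 .
\]
Lemma \ref{lem-division}(ii) now shows that $t_\alpha^{n_\alpha}$ almost divides $g_i$.

By \eqref{eq-sign} and the equivariance of $m'$, we have $g_i(w\lambda)=\varepsilon(w)g_i(\lambda)$. Every root hyperplane is $W$-conjugate to the wall of a simple root. Hence $t_\beta^{n_\beta}$ almost divides $g_i$ for every $\beta\in\Sigma_0^+$. By \eqref{eq-Delta} and Lemma \ref{lem-division}(iii), there is $f_i\in S^{r-d_i}(\ab^*)$ with
\begin{equation}\label{eq-divided}
g_i-\Delta f_i\in S^{s_i-1}.
\end{equation}
Both $g_i$ and $\Delta$ transform under $W$ by $\varepsilon$, so \eqref{eq-divided} also holds for each $f_i\circ w$. After averaging, we may take $f_i$ to be $W$-invariant.

\medskip
\textbf{Step 7: (Assembling the lift)} By \eqref{eq-cramer} and \eqref{eq-divided}, on $\ab^*$ we have
\[
\Delta\cdot\Bigl(m'-\sum_if_ih_i\Bigr)=\sum_i(g_i-\Delta f_i)\,h_i\in S^{r+D-1}.
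\]
Applying Lemma \ref{lem-division}(i) once for each linear factor of $\Delta$ gives $m'-\sum_if_ih_i\in S^{r-1}$. Lemma \ref{lem-dadok} extends $f_i$ to a $K$-invariant symbol $\tilde f_i\in S^{r-d_i}(\p^*)$. Set
\[
a=\sum_i\tilde f_i\,h_i\in S^r(\p^*,E)^K .
\]
Since $m_0-m'\in S^{r-1}$ by Step 2, we conclude that $m_0-a|_{\ab^*}\in S^{r-1}$. \qed

\end{document}
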